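\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}

\title{Rainbow cycles of planar matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG_n$ be the flip graph of non-crossing perfect matchings on $2n$ points in convex position.
A cycle in~$\cG_n$ is \emph{$r$-rainbow} if its flips create each of the $n^2$ possible matching edges exactly $r$ times.
Such cycles do not exist for odd~$n$, and for even~$n$ they were known only up to $n=8$.
Milich, M\"utze, and Pergel asked whether they exist for even $n\geq 14$.
We prove that for every sufficiently large even~$n$ there is an $r$-rainbow cycle for every integer~$r$ with $(\log n)^C\leq r\leq 4^{n-n^{3/4}}$, where $C$ is an absolute constant.
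We also show that $r=O(4^n/n^{9/2})$ is necessary.
This determines the length of a shortest rainbow cycle up to a polylogarithmic factor, and the exponential growth rate of a longest one.
\end{abstract}

\maketitle

\section{Introduction}

A flip graph records how the members of a family of combinatorial objects can be turned into one another by small changes.
Its paths and cycles are known as combinatorial Gray codes~\cite{survey}.
Often one wants a listing that spreads the changes evenly.
For binary strings this leads to balanced Gray codes~\cite{BS}, in which all bits change about equally often.
Felsner, Kleist, M\"utze, and Sering~\cite{FKMS} carried this idea over to other flip graphs under the name \emph{rainbow cycles}.
They constructed infinite families of such cycles for triangulations of a convex polygon, plane spanning trees, permutations, and subsets.
For non-crossing matchings they found only a few small examples.

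Place $2n$ equally spaced points on a circle.
The graph~$\cG_n$ has a vertex for each of the $C_n=\frac1{n+1}\binom{2n}{n}$ non-crossing perfect matchings of these points.
Two matchings are adjacent if they differ by a \emph{flip}, which exchanges two opposite sides of an empty quadrilateral for the other two.
Hamilton cycles in~$\cG_n$ were studied by Hernando, Hurtado, and Noy~\cite{HHN}; see~\cite{BDK} for recent work on related graphs.
A cycle in~$\cG_n$ is \emph{$r$-rainbow} if each of the $n^2$ possible matching edges is created by exactly $r$ of its flips.
Such a cycle has length $rn^2/2$.

It is shown in~\cite{FKMS} that $\cG_n$ has a 1-rainbow cycle for $n=2,4$ and a 2-rainbow cycle for $n=6,8$.
There is no 1-rainbow cycle for $n=6,8,10,12$ (see~\cite{FKMS,MMP}), and it is conjectured in~\cite{FKMS} that there is none for any $n\geq5$.
One source of difficulty is that all flips of a rainbow cycle must be \emph{centered}, which means that their quadrilaterals contain the center of the circle~\cite{FKMS}.
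This led Milich, M\"utze, and Pergel~\cite{MMP} to study the subgraph~$\cH_n\subseteq\cG_n$ of centered flips.
They ruled out rainbow cycles for all odd $n\geq 3$ and all~$r$.
For even~$n$ they proved that $r=O(4^n/n^4)$, and they asked whether any $r$ below this bound is attained when $n\geq14$.
To our knowledge, no rainbow cycle was known for any $n>8$.

\subsection{Our results}

We answer this question for all large~$n$, and for all values of~$r$ except those near the two ends of the range.

\begin{theorem}
\label{thm:main}
There is a constant~$C$ such that for every sufficiently large even~$n$ and every integer~$r$ with
\[ (\log n)^C\leq r\leq 4^{n-n^{3/4}}, \]
the graph~$\cG_n$ has an $r$-rainbow cycle.
\end{theorem}

In particular, there is no divisibility condition on~$r$, and the parity of~$n$ alone decides whether a large graph~$\cG_n$ has a rainbow cycle.
Our shortest cycles have length $n^2(\log n)^{O(1)}$, while $n^2/2$ is a trivial lower bound.
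Our longest ones visit $C_n^{1-o(1)}$ matchings.
The next result shows that no rainbow cycle visits more than an $O(1/n)$-fraction of all matchings.

\begin{theorem}
\label{thm:upper}
If $\cG_n$ has an $r$-rainbow cycle, then $r=O(4^n/n^{9/2})$.
\end{theorem}

We do not settle the conjecture for $r=1$.

To prove Theorem~\ref{thm:main}, we build a cycle that is nearly balanced and contains many optional detours, and then choose the detours so that it becomes exactly balanced.
This is the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, combined with a fractional solution and a lattice computation as in design theory (see e.g.~\cite{Keevash}).
It works when $r$ is at least a power of~$n$.
For smaller~$r$ we apply it to many small subsets of the points, and join the results by a recursion that replaces each matching edge by two parallel ones.
The proof uses one computer-assisted result, namely the number of components of~$\cH_n$ for $n\leq12$, which was determined in~\cite{MMP}.

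\subsection{Outline of this paper}

Section~\ref{sec:prel} introduces the basic operations.
In Section~\ref{sec:paths} we find short flip sequences in~$\cH_n$.
Section~\ref{sec:gadgets} describes the gadgets that provide the detours, and Section~\ref{sec:large} assembles them into cycles with prescribed edge counts.
Section~\ref{sec:small} treats small~$r$ and completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prel}

From now on $n$ is even and all flips are centered.
Paths and cycles have no repeated vertices, whereas walks may.
Logarithms are to base~2, and $\tO(\cdot)$ hides powers of $\log n$.

\subsection{Chords and counts}

We label the points by~$\ZZ_{2n}$.
We write a possible matching edge as a \emph{chord} $e=(a,b)$, ordered so that its \emph{span} $|e|=b-a$ lies in $\{1,3,\dots,n-1\}$.
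By a \emph{quadrilateral} we mean one that contains the center, that is, a cyclic sequence $(a,b,c,d)$ such that $(a,b),(b,c),(c,d),(d,a)$ are chords.
We identify it with the indicator vector of these four chords.
It is \emph{skew} if neither of its diagonals is a diameter.

The \emph{rectangles} $(a,b,a+n,b+n)$ partition the set of chords.
They correspond to the pairs $\{a,b\}\subseteq\ZZ_n$ of opposite parity, and the \emph{width} of a rectangle is the distance between $a$ and~$b$ in~$\ZZ_n$.
A vector indexed by chords is \emph{rectangular} if it is constant on each rectangle.

The \emph{count}~$c(P)$ of a walk~$P$ is the vector that records how often each chord is created along~$P$.
An integer vector~$y$ is \emph{admissible} if
\begin{equation}
\label{eq:adm}
\sum_b y(a,b)=\sum_b y(b,a)\quad\text{for all points }a,\qquad\text{and}\qquad\sum_e y(e)\,(|e|-n/2)=0.
\end{equation}
Rectangular integer vectors are admissible.
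So is the count of a closed walk.
Indeed, a flip turns each of its four points from the start of a chord into the end of a chord or vice versa, the four spans sum to~$2n$, and every chord is created as often as it is removed.

\subsection{Split matchings}

A matching is \emph{split at~$t$} if the half $\{t,\dots,t+n-1\}$ is matched to itself.
Reducing this half and the other one modulo~$n$ gives two non-crossing perfect matchings $u$ and~$v$ of~$\ZZ_n$, and we denote the matching by $[u,v]_t$.
Flipping its chords at $t$ and $t+n$ yields $[u,v]_{t+1}$.
We call this \emph{turning}.
On each half it acts as the rotation of plane trees, an operation familiar from the middle levels problem~\cite{GMN}.

We have $[u,v]_{t+n}=[v,u]_t$.
During a \emph{full turn} of $2n$ steps, each chord moves once around its rectangle.
So the count of a full turn is the sum of the rectangles given by the edges of $u$ and~$v$.
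If $n\geq4$ and $u\cup v$ is a single cycle, then $u\neq v$ and $[u,v]_t$ is split only at $t$ and $t+n$.
In this case the full turn is a cycle in~$\cH_n$.

A matching is \emph{symmetric} if it is invariant under $a\mapsto a+n$.
For $[u,v]_t$ this means $u=v$.

\subsection{The charge}

The \emph{sign} of a chord $(a,b)$ is~$(-1)^a$.
The chords of a matching~$M$ that are visible from the center have a common sign~$s(M)$, and a flip replaces two of them by two visible chords of the opposite sign.
Hence the \emph{charge}
\[ \chi(M):=\sum_{(a,b)\in M}(-1)^a-2s(M) \]
is constant on each component of~$\cH_n$.
It plays the role of the weight in~\cite{FKMS,MMP}.

A non-crossing matching of $2b\leq n$ consecutive points starting at~$t$ has sign sum $(-1)^t(b-2i)$, where $i\in\{0,\dots,b-1\}$ is the number of chords of odd nesting depth.
The number of matchings with a given~$i$ is the Narayana number (see~\cite{Osborn})
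\begin{equation}
\label{eq:nar}
\frac1b\binom bi\binom b{i+1},
\end{equation}
which is $O(4^b/b^2)$, and is of this order for $i=b/2+O(1)$.
In particular, the charges of non-symmetric split matchings are exactly the $n-3$ even numbers of absolute value at most $n-4$.

It is proved in~\cite{MMP} that the symmetric matchings form $C_{n/2}$ components of~$\cH_n$.
It was verified there by computer that for $4\leq n\leq14$ there are exactly $n-3$ other components~\cite[Section~7]{MMP}.
These must have distinct charges, which gives the following.

\begin{lemma}[\cite{MMP}]
\label{lem:base}
For $n\leq12$, any two non-symmetric matchings of equal charge are joined by a path in~$\cH_n$.
\end{lemma}

\subsection{Frames, blocks, and cells}

A \emph{frame} is a set $S=S+n$ of points in which consecutive points differ by odd numbers.
It has $2k$ points for some even~$k$, called its \emph{size}.
We often describe it by its residues modulo~$n$, and we number its points so that parities are preserved.
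The intervals between consecutive points of~$S$ are its \emph{gaps}, and a \emph{filling} consists of a non-crossing perfect matching of each gap.
Adding a filling to the matchings on~$S$ embeds $\cH_k$ into~$\cH_n$, and it shifts all charges by the sign sum of the filling.
(A special case is used in~\cite{MMP} to bound the diameter for odd~$n$.)
A matching on~$S$ is \emph{split at a gap} if it is split at the next point of~$S$.

A \emph{block} of a matching is an interval~$J$ of fewer than $n$ points such that each of $J$ and $J+n$ is matched to itself.
It is \emph{visible} if the matching is split at the first point of~$J$.
Its sign sum is taken over both $J$ and $J+n$, and it can be any even number of absolute value at most $|J|-4$.

For $n=4$, the full turn of $u=\{01,23\}$ and $v=\{12,30\}$ is the 1-rainbow 8-cycle from~\cite{FKMS}.
A \emph{cell} is a block with \emph{marked} points $p_1<p_2<p_3<p_4$, the first and last being its ends, such that the chords are $(p_1,p_2),(p_3,p_4)$ on one side of the circle and $(p_1,p_4),(p_2,p_3)$ on the other, and the intervals between marked points are matched to themselves.
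A cell has two \emph{states}, 0 and~1, according to which side has which pattern.
A visible cell can be \emph{toggled} by four turning steps in the frame of its marked points.
This changes its state and nothing else.
Two toggles of a cell complete its 8-cycle, so together they have as count the four rectangles of the cell.

\section{Short flip sequences}
\label{sec:paths}

The goal of this section is the following tool.

\begin{theorem}
\label{thm:paths}
Any two non-symmetric split matchings of equal charge are joined by a path of length~$O(n^2)$ in~$\cH_n$.
\end{theorem}

Turning costs $O(n)$ flips, so we speak of pairs $(u,v)$ and omit the index~$t$.
A \emph{leaf at~$t$} is an edge $\{t,t+1\}$.
We first show that $u$ and~$v$ can trade leaves.

\begin{lemma}
\label{lem:exchange}
Let $t<t'\leq t+n-2$.
Suppose that $u$ has a leaf at~$t$, and that $v$ has a leaf at~$t'$ but none at $t,\dots,t'-1$.
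Obtain $u'$ from~$u$ by moving its leaf to~$t'$ and shifting the points $t+2,\dots,t'+1$ down by two.
Obtain $v'$ from~$v$ by moving its leaf to~$t$ and shifting the points $t,\dots,t'-1$ up by two.
Then $t'-t$ flips lead from $[u,v]_t$ to $[u',v']_{t'+2}$.
\end{lemma}

\begin{proof}
For $x=t,\dots,t'-1$ we flip the chords at $x+2$ and $x+n$.
Before step~$x$, the interval $[x+2,x+n-1]$ is matched to itself.
The step replaces $(x+2,y),(x+n,z)$ by $(y,x+n),(z,x+2)$, and it is a centered flip unless $z=x+n+1$ or $z=x+1$.
The first case would give a leaf of~$v$ at~$x$.
The second is impossible for $x=t$, and for $x>t$ it would give a leaf of~$v$ at $x-1$.
Modulo~$n$, step~$x$ renames the point $x+2$ of~$u$ as~$x$, and the point~$x$ of~$v$ as $x+2$.
The two chords $(t,t+1)$ and $(t'+n,t'+n+1)$ stay in place, and each ends up in the other half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
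We may assume $n\geq6$.
Call two non-symmetric pairs of equal charge \emph{close} if all but at most 12 points of~$\ZZ_n$ are covered by leaves that belong to all four matchings.
The remaining points form a frame, so close pairs have distance $O(n)$ by Lemma~\ref{lem:base}.

Call a non-symmetric pair \emph{standard} if for some even~$t$ and odd~$x$, all points outside a six-element \emph{core} $\{t,\dots,t+4,x\}$ are matched among themselves by common leaves of $u$ and~$v$.
The core has charge $-2$, $0$, or~$2$.
Each common leaf contributes $-2$ if it lies between $t+4$ and~$x$, and $+2$ otherwise.
So two standard pairs with the same~$t$ and the same charge have values of~$x$ that differ by at most~2, and are close.
A standard pair is also close to its rotation by two points.
It therefore suffices to reach a standard pair from any non-symmetric pair $(u,v)$ with $O(n^2)$ flips.
We use induction on~$n$, the case $n=6$ being trivial.

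We first arrange that $u$ and $v$ have leaves at positions that differ by at most~1.
Suppose that they do not.
By considering the first deepest edge of~$u$, we find a leaf at some~$t$ such that $u$ also contains $\{t+2,t+3\}$ or $\{t-1,t+2\}$.
Let $t'$ be the position of the next leaf of~$v$.
As $v$ has at least two leaves, we have $t'\leq t+n-4$.
After applying Lemma~\ref{lem:exchange}, $v$ has a leaf at~$t$, and $u$ has one at $t$ or $t-1$.

Choose two such leaves, at the same position if possible.
Turn to the first of the two positions and delete the two chords.
The resulting pair of size $n-2$ is not symmetric.
This is clear if the positions agree.
Otherwise the deleted leaves were on either side of one point of the smaller polygon, and if its two matchings were equal, then a leaf avoiding that point would be a common leaf of $u$ and~$v$.
The deleted chords are separated by at least $n-3$ points on both sides, so no chord of the smaller polygon passes over both of them.
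Hence every walk in~$\cH_{n-2}$ lifts to a walk in~$\cH_n$.

By induction we thus reach a pair~$(u',v')$ that arises from a standard pair of size $n-2$ by reinserting the two leaves.
This replaces one point by three consecutive points, and destroys at most one of the leaves outside the core.
Keep the core, using the first five points or the first point if one of its two parts was lengthened, and cover all other points with common leaves.
To obtain the charge of $(u',v')$, the core would need a charge in $[-6,6]$.
Moving $x$ by at most~2 brings this number into $[-2,2]$.
There is room for the move, as otherwise $(u',v')$ would have a charge of absolute value at least $n-2$.
So there is a standard pair of the right charge that agrees with $(u',v')$ in common leaves covering all but $6+4+2$ points.
These two pairs are close.
Each level of the induction costs $O(n)$ flips, and the theorem follows.
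\end{proof}

\section{Gadgets}
\label{sec:gadgets}

In this section and the next, $n$ is large and $\ell:=\lceil\log^2n\rceil$.
A rectangle is \emph{narrow} if its width is less than~$n^{9/10}$, and \emph{wide} otherwise.
A gadget repeats a closed walk many times, and keeps a counter in some cells so that no matching is repeated.

A \emph{gadget}~$G$ consists of a frame~$S$, two distinct matchings $X,X'$ on~$S$, a path~$\Lambda$ from $X$ to~$X'$, a path~$\Lambda'$ from $X'$ to~$X$, and disjoint positions for cells.
The cells $\lambda,\lambda',\alpha,\gamma_1,\dots,\gamma_\ell$ lie in a gap at which $X$ is split, and the cells $\beta,\gamma_0$ lie in a gap at which $X'$ is split.
We put $d(G):=c(\Lambda)+c(\Lambda')$.
We use three kinds of gadgets.

\smallskip
\emph{Ladders.}
Take odd numbers $n^{9/10}\leq j_1<\dots<j_L\leq n/2$, where $L\leq n^{1/5}$.
Let $u$ consist of the nested pairs $\{-i,j_i-i\}$, or of a rotation of them, and let $S$ be the frame of their endpoints.
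The matching~$X$ is $[u,u]$, split at the outer gap.
The path~$\Lambda$ consists of $L$ turning steps and ends at the inner gap, and $\Lambda'$ is its reverse.
Then $d(G)$ is the sum of the $L$ rectangles of~$u$, which we call \emph{rungs}.

\smallskip
\emph{Squares.}
Here $S$ has size~4, and $\Lambda,\Lambda'$ are the two halves of the 8-cycle, starting at a largest gap.
Then $d(G)$ is the sum of the four rectangles of~$S$.

\smallskip
\emph{Skew gadgets.}
Let $Q=(a,b,c,d)$ be skew, labeled so that $c-a<n$ and $d-b<n$.
Then $a<d-n<b<c<a+n$.
Adding one point between $d-n$ and~$b$ and one between $c$ and $a+n$ gives a frame of size~6, in which $Q=(0,3,4,7)$.
Together with the chords $(1,2),(5,6),(8,9),(10,11)$, the flip at~$Q$ joins
\[ [\{41,50,23\},\{45,03,12\}]_4\qquad\text{and}\qquad[\{12,34,50\},\{01,23,45\}]_1. \]
The full turns of these two matchings are cycles, and they are disjoint because they use different sets of rectangles.
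Each has two vertices that are split at a largest gap.
Choose such vertices $X$ and~$X'$, one on each cycle, different from the ends of the flip.
Let $\Lambda$ and~$\Lambda'$ follow the cycles in the direction of turning, crossing from one to the other by the flip at~$Q$.
Together they traverse both cycles once, so $d(G)-Q$ is rectangular.

\smallskip
The cells are positioned at random.
Fix a number $h\geq n^{9/10}/2$ such that the relevant gaps have at least $h$ points.
Choose an integer~$o$ and an odd integer~$g$ independently and uniformly from $[1,h/(20\ell)]$.
In a gap that follows the point $p\in S$, we reserve $p+1,\dots,p+8$ for $\lambda$ and~$\lambda'$, and we take the first terms of the progression $p+9+2o+gi$, $i\geq0$, as the marked points of the other cells.
Together with~$S$, all marked points form a frame of size $O(n^{1/5})$, the \emph{extended frame} of~$G$.

Fix a filling of the extended frame.
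A \emph{run} of~$G$ starts at~$X$, with $\lambda$ in state~1 and all other cells in state~0.
It toggles~$\lambda$, performs $N<2^\ell$ \emph{rounds}, and toggles~$\lambda'$.
Writing a cell for its toggle, each round is one of
\[ \alpha\,\Lambda\,\beta\,\gamma_0\,\Lambda'\,\gamma_i\quad\text{(\emph{short})}\qquad\text{or}\qquad\Lambda\,\beta\,\Lambda'\,\alpha\,\Lambda\,\gamma_0\,\Lambda'\,\gamma_i\quad\text{(\emph{long})}, \]
where $i\geq1$ is chosen so that $\gamma_0,\dots,\gamma_\ell$ follow the binary reflected Gray code.

\begin{lemma}
\label{lem:run}
A run is a path, whichever of its rounds are long.
Making a short round long adds exactly $d(G)$ to its count and does not change its ends.
\end{lemma}

\begin{proof}
The cells $\gamma_0,\dots,\gamma_\ell$ never return to an earlier state vector, and while they are unchanged, each of $\alpha$ and~$\beta$ is toggled at most once.
So the state vector of all cells never repeats.
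Between two toggles, the run follows at most one of the paths $\Lambda,\Lambda'$.
A vertex in the interior of a toggle determines the cell and the preceding state vector.
This proves the first claim.
The second holds because both kinds of round perform the same toggles.
\end{proof}

In $N$ rounds, $\gamma_i$ is toggled $N2^{-i}+O(1)$ times.
Hence the toggles of a run have count $Nb(G)$, up to an error of $1$-norm $O(\ell)$, where $b(G)$ is a fixed combination of the rectangles of the cells other than $\lambda,\lambda'$.
Their count is also within $O(\ell)$ of a rectangular \emph{integer} vector.
For a given cell, the width of one of its rectangles determines~$g$, and its position then determines~$o$.
Consequently, for a fixed frame~$S$ we have entrywise
\begin{equation}
\label{eq:by}
\mathbb{E}\,b(G)=\tO(h^{-2}),\qquad\text{and}\qquad\mathbb{E}\,b(G)=\tO\big(1/(hn)\big)\ \text{ after a random rotation}.
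\end{equation}

The skew gadgets allow us to make any count rectangular, by the following lemma.

\begin{lemma}
\label{lem:lattice}
Every admissible vector~$y$ is an integer combination of rectangles and skew quadrilaterals, with coefficients of total absolute value $O(n\|y\|_1)$.
\end{lemma}

\begin{proof}
We compute modulo such combinations, and we call the total absolute value of the coefficients the cost of a congruence.
For integers $a<b$ with odd difference less than~$n$, let $[a,b]$ be the unit vector of the corresponding chord.
Fix~$b$.
If all four terms are defined and $c-a\notin\{4,n,2n-4\}$, then
\[ [a,b+2]-[a,b]\equiv[b,c]-[b+2,c]. \]
Indeed, at least three points~$d$ complete $(a,b,c,d)$ and $(a,b+2,c,d)$ to quadrilaterals, and one of them makes both skew.
Each~$a$ excludes at most two values of~$c$, and vice versa.
So all differences of either form are congruent to one vector~$\delta(b)$, at cost~$O(1)$.
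We choose $\delta$ with period~$2n$, and define $f(0)=f(1)=0$ and $f(b+2)=f(b)+\delta(b)$.

The class of $[a,b]-f(b)+f(a)$ does not change when $a$ or~$b$ moves by~2.
Hence there are vectors $\kappa_0,\kappa_1$ such that
\[ [a,b]\equiv f(b)-f(a)+\kappa_{a\bmod2} \]
at cost $O(n)$ for $0\leq a\leq2n$.
The difference $f(b+2n)-f(b)$ depends only on the parity of~$b$.
As $[0,1]=[2n,2n+1]$, its two values are congruent to one vector~$\mu$.

Represent each chord with $0\leq a<2n$.
Let $N$ be the sum of all entries of~$y$, and $W$ the sum over the chords with $b\geq2n$.
The first condition in~\eqref{eq:adm} gives $y\equiv W\mu+\frac N2(\kappa_0+\kappa_1)$ and $\sum_ey(e)|e|=2nW$.
The second then gives $N=4W$, so $y\equiv W(\mu+2\kappa_0+2\kappa_1)$.
Taking for~$y$ a single rectangle shows that $\mu+2\kappa_0+2\kappa_1\equiv0$.
The total cost is $O(n\|y\|_1)$.
\end{proof}

\section{Cycles with prescribed counts}
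\label{sec:large}

We now prove a statement that contains Theorem~\ref{thm:main} for large~$r$.
The extra flexibility is needed in Section~\ref{sec:small}.

\begin{theorem}
\label{thm:counts}
There is a constant~$C_0$ such that the following holds for all large even~$n$ and all $\rho$ with $n^{C_0}\leq\rho\leq4^{n-n^{3/4}}$.
Let $w$ be a rectangular integer vector that is at least~$\rho$ on wide rectangles, at least $\rho/2$ on narrow rectangles, and satisfies
\[ w(R)\leq n^{1/50}\rho\ \text{ for all rectangles }R,\qquad\sum_R|w(R)-\rho|\leq n^{3/2}\rho. \]
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph~$\cH_n$ has a cycle with count~$w$.
\item Let $M,M'$ be non-symmetric matchings that are both split at~$t$ and have the same charge, of absolute value at most~$\sqrt n$.
Then there is a closed walk with count~$w$ that consists of four consecutive paths leading from $M$ to~$M'$ and one path leading back.
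The ends of all five paths are split at~$t$.
\end{enumerate}
\end{theorem}

Paths of length zero are allowed in~(b).
We first show that runs can be linked into a cycle.

\begin{lemma}
\label{lem:link}
Let $D$ be fixed, let $n$ be large, and let $\chi_0$ be even with $|\chi_0|\leq\sqrt n$.
Let $G_1,\dots,G_J$ be gadgets, not necessarily distinct, where $3\leq J\leq4^{n-n^{3/4}}$, and prescribe for each a number of rounds that is at most~$n^D$.
Then there are fillings of the gadgets and $J$ paths of length $O(n^3)$ that link the runs into a cycle of charge~$\chi_0$, whichever rounds are long.
\end{lemma}

\begin{proof}
Partition $\ZZ_n$ into intervals of even lengths between $\sqrt n$ and $2\sqrt n$, called \emph{fields}.
A \emph{label} of a field is a way to make it a block with sign sum zero.
By~\eqref{eq:nar}, a field with $m$ points has $4^m/n^{O(1)}$ labels.
A \emph{labeling} assigns a label to every field.

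Let $A_i$ consist of the $O(n^{1/5})$ fields that meet the extended frame of~$G_i$, and of five times as many others.
Within each gap of the extended frame, pair up consecutively the points that lie in fields of the first kind.
Make the fields of the second kind into blocks.
Any labeling, restricted to the fields outside~$A_i$, completes this to a filling.
We choose the sign sums of the blocks so that the resulting charge is~$\chi_0$.

Choose independent uniformly random labelings $z_i,z_i'$, with indices modulo~$J$.
For each~$i$ we define four \emph{pieces}.
\begin{enumerate}[label=(\roman*)]
\item Run $G_i$ with the labeling~$z_i$.
This piece includes the vertices of both versions of every round.
\item Change the labels outside~$A_i$ from $z_i$ to~$z_i'$, one field at a time.
Each change takes place in the frame that consists of this field and~$A_i$, without the cells $\lambda,\lambda'$ of~$G_i$.
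\item Keeping the labeling~$z_i'$, go from the end of the run of~$G_i$ to the start of the run of~$G_{i+1}$, in the frame $A_i\cup A_{i+1}$.
\item Change the labels outside~$A_{i+1}$ from $z_i'$ to~$z_{i+1}$ as in~(ii), leaving out the cells $\lambda,\lambda'$ of~$G_{i+1}$.
\end{enumerate}
In (ii)--(iv), the matchings to be joined have equal charges, and they are split and non-symmetric because they have a visible cell~$\alpha$.
So Theorem~\ref{thm:paths} provides the paths, and we fix one for each pair of ends.

Consider two pieces that involve no common labeling, and condition on the labelings of the first.
It has $n^{O(1)}$ vertices.
The second piece can contain a given matching only if one of at most~$n$ uniformly distributed labelings agrees with that matching outside a specified set of $O(n^{1/5})$ fields.
So the two pieces meet with probability at most $p=4^{-n+O(n^{7/10})}$.
Each such event shares a labeling with at most $48J$ others, and $pJ=o(1)$.
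By the Lov\'asz local lemma~\cite{EL}, we can choose the labelings so that none of these events occurs.

The pieces that involve~$z_i$ are the $i$th run and its two neighbors.
The cells $(\lambda,\lambda')$ are in states $(1,0)$ throughout the preceding piece and $(0,1)$ throughout the following piece, and the run has these states only at its ends.
The pieces that involve~$z_i'$ are (ii)--(iv), and we shorten their concatenation to a path.
This gives the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
We assign weights to gadgets, turn the weights into numbers of rounds, and then correct the error.
A gadget of weight~$x$ has \emph{nominal count} $x(d(G)+b(G))$.
Some gadgets are declared \emph{adjustable}.
Half of their rounds will be long, and their nominal count is $x(\frac32d(G)+b(G))$.
The weight of a random gadget is divided among its outcomes according to their probabilities.

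\smallskip
\emph{Weights.}
For each rectangle~$R$ we define a random gadget~$G_R$, in a way that commutes with rotations.
If $R$ is wide, then $G_R$ is the ladder with the single rung~$R$, and $h$ is the width of~$R$ minus one.
If $R=\{a,b\}$ is narrow, with $0<b-a<n^{9/10}$, then $G_R$ is the square on $\{a,b,c,d\}$ with $h=n/6$.
Here $c\in b+[n/5,2n/5]$ and $d\in b+[3n/5,4n/5]$ are uniformly random points of the right parities, so the other three rectangles of the square are wide.
Put $B_R:=\mathbb{E}(d(G_R)+b(G_R))-R\geq0$.
Each of those three rectangles has any given width with probability $O(1/n)$.
Together with~\eqref{eq:by}, this gives entrywise
\begin{equation}
\label{eq:B}
\sum_{R\text{ narrow}}B_R=\tO(n^{-1/10}),\qquad\sum_{R\text{ wide}}B_R=\tO(1),\qquad B_R=\tO(n^{-9/5})\ \text{ for wide }R.
\end{equation}

Let $\varepsilon:=n^{-1/20}$.
First take an adjustable copy of each~$G_R$ with weight~$\varepsilon\rho$.
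By~\eqref{eq:B}, their total nominal count~$q$ is $o(\rho)$, and it depends only on the width.

Next let $x=(1+o(1))\rho$ be a function on rectangles that depends only on the width.
For narrow~$R$, take another copy of~$G_R$ with weight~$x(R)$.
For the wide rectangles, use ladders with $L=\lfloor n^{1/5}\rfloor$ rungs and $h=n^{9/10}/2$.
A vector with entries in $[0,1]$ and sum~$L$ is a convex combination of indicator vectors of $L$-sets.
So there is a random $L$-set of widths such that the randomly rotated ladder, with weight $\sum_{R\text{ wide}}x(R)/L$, has each wide~$R$ as a rung with weight exactly~$x(R)$.
By Carath\'eodory's theorem, $n$ such sets suffice.
The expectation of $b(G)$ for this ladder does not depend on the widths.
Hence the gadgets in this paragraph have nominal count $x+Bx$, where $B$ is a fixed linear operator on functions of the width.
By \eqref{eq:by} and~\eqref{eq:B}, its norm with respect to the maximum norm is $\tO(n^{-1/10})$.
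So the equation $x+Bx=\rho-q$ has a solution $x=(1+o(1))\rho$, and we use it.
The total nominal count is now exactly~$\rho$.

Now add $w(R)-\rho$ to the weight of the non-adjustable copy of~$G_R$, which so far is zero if $R$ is wide.
All weights remain non-negative.
By~\eqref{eq:B}, the nominal count differs from~$w$ by at most $\rho\,\tO(n^{1/50-1/10}+n^{3/2-9/5})=o(\varepsilon\rho)$ in each entry.

Finally, take one adjustable skew gadget of weight $\rho/n^5$ for each skew quadrilateral.
This adds $O(\rho/n)$ to the nominal count.
The sum of all skew quadrilaterals is rectangular, because it is invariant under rotations and the involution $(a,b,c,d)\mapsto(a,d+n,c,b+n)$, with $a$ even, replaces each span~$j$ by $n-j$.

\smallskip
\emph{The cycle.}
We have used $n^{O(1)}$ gadgets.
Here and below, such exponents do not depend on~$C_0$, which we take large.
Let $T:=\lfloor\rho/n^{C_0}\rfloor$.
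For each gadget of weight~$x$ take $T$ runs with $2\lfloor x/(2T)\rfloor$ rounds, half of them long if the gadget is adjustable, and all short otherwise.
Link the runs by Lemma~\ref{lem:link}, with $\chi_0=0$ in~(a) and $\chi_0=\chi(M)$ in~(b).

In case~(b), some ladder has its cell~$\lambda$ starting at~$t$, as all rotations occur.
The ends $Y,Y'$ of a toggle of this cell are split at~$t$.
Using Theorem~\ref{thm:paths}, we add paths from $M$ to~$Y$, from $Y$ to~$M'$, and from $M'$ to~$M$.
Together with the two arcs of the cycle between $Y$ and~$Y'$, these are the five paths.

\smallskip
\emph{Corrections.}
In both cases we have a closed walk whose count is within $Tn^{O(1)}$ of the nominal count.
Its count is the sum of a rectangular integer vector and a vector~$y$ with $\|y\|_1\leq Tn^{O(1)}$, which comes from the added paths and from unpaired toggles.
The vector~$y$ is admissible.
By Lemmas~\ref{lem:run} and~\ref{lem:lattice}, we can make the count rectangular by changing $Tn^{O(1)}=o(\rho/n^5)$ rounds of skew gadgets from short to long or from long to short.
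Enough rounds of both kinds are available.

The count now differs from~$w$ by an integer of size $o(\varepsilon\rho)$ on each rectangle.
The adjustable copy of~$G_R$ has $(\frac12-o(1))\varepsilon\rho$ rounds of each kind.
We use them first to remove the error on every narrow~$R$.
By~\eqref{eq:B}, this changes the count on wide rectangles by $o(\varepsilon\rho)$.
We then use them to remove the error on every wide~$R$, which affects no other rectangle.
\end{proof}

\section{Rainbow cycles with small multiplicity}
\label{sec:small}

In this section we put $K:=\lceil\log^{200}n\rceil$ and prove the following.

\begin{theorem}
\label{thm:small}
For large even~$n$ and $K^{3C_0+2}\leq r\leq n^{C_0}$, the graph~$\cH_n$ has an $r$-rainbow cycle.
\end{theorem}

We will concatenate many closed walks from Theorem~\ref{thm:counts}(b), each in a frame of polylogarithmic size, and then remove repeated vertices.

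\subsection{Doubling}

For $o\in\{0,1\}$, the \emph{doubling with offset~$o$} replaces each chord $(a,b)$ of~$\cH_k$ by the two chords
\[ (2a+o,\,2b+o+1)\qquad\text{and}\qquad(2a+o+1,\,2b+o) \]
of~$\cH_{2k}$.
A flip becomes two flips, first of the outer and then of the inner chords.
The intermediate matching determines the flip, so paths are mapped to paths.
A rectangle is mapped to two rectangles, called \emph{twins}.
If its width $2j+1$ is less than $k/2$, then the twins are nested pairs of widths $4j+1$ and $4j+3$.
Every rectangle of~$\cH_{2k}$ arises from exactly one offset and one rectangle of~$\cH_k$.
In this section, a doubled cell, with doubled toggles, also counts as a cell.

We define a binary tree of \emph{polygons}, where a polygon of size~$h$ has $2h$ points and the root has size~$n$.
A polygon of size $h\leq K^3$ is \emph{terminal}.
In any other polygon we \emph{delete} two roughly opposite intervals of~$\ZZ_h$, one with 6 points and one with 6 or~8, so that the remaining frame~$F$ has a size divisible by~4.
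The polygon has two children of half this size, one for each offset.
Once the deleted intervals are filled, doubling maps walks in a child to walks in the parent.
The tree has depth at most $\log n$, and terminal polygons have size at least $K^3/3$.

A \emph{background} is a matching of charge zero that is a concatenation of visible blocks of bounded length, where all but $O(1)$ blocks have sign sum zero and contain a visible cell.
Every polygon has a background, which we fix and call its \emph{base}.
To see this, start at the point~0 and repeat a block made of a four-point cell and a six-point block with sign sum~$-2$, finishing with one bounded block with sign sum~2.
The doubled base of a child has sign sum zero, and we fill the deleted intervals so that its charge in the parent is zero.
This gives a background of the parent, called the \emph{port} of the child.
The visible chords of the two ports have opposite signs.

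\subsection{Windows}

A \emph{window} in a polygon is a frame with a filling, a distinguished gap, and two matchings $M,M'$ on the frame that are split at this gap.
In all our windows, $M$ and~$M'$ are non-symmetric and have the same charge, which is~$O(1)$.
Moreover, the distinguished gap has $\Omega(K)$ visible cells within distance~$K$ of its start.
Each window will contribute a closed walk from Theorem~\ref{thm:counts}(b), whose five paths we call \emph{legs}.

In a terminal polygon, choose three disjoint intervals of $K+O(1)$ points that consist of blocks of the base.
Their complements are the frames of three windows, in which both $M$ and~$M'$ are given by the base.

Now consider a non-terminal polygon of size~$h$.
Let $a$ be a deleted point, and let $B,B'$ be backgrounds whose visible chords have opposite signs.
We describe a \emph{sweep} from $B$ to~$B'$ that uses no long rectangles except at~$a$.
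After a rotation and possibly a reflection, $a=0$, the blocks of~$B$ start at even points, and those of~$B'$ start at odd points.

For odd $x\in[K/2,h-K/2]$, let $H_x$ be a matching of charge zero with the chords $(0,x)$ and $(h,h+x)$, which agrees with~$B'$ behind these chords and with~$B$ elsewhere, apart from $O(1)$ bounded blocks next to $0$ and~$x$.
The blocks next to~$0$ are the same for all~$x$.
We can achieve charge zero by the choice of the blocks next to~$x$, because all but $O(1)$ blocks of $B$ and~$B'$ have sign sum zero.
The sweep consists of the following steps.
The ends of the intervals in (S1)--(S4) are moved by $O(1)$ to boundaries of blocks.
\begin{enumerate}[label=(S\arabic*)]
\item Go from~$B$ to the first~$H_x$ in a window with frame $[-K,K]$.
\item For each~$x$ but the last, go from $H_x$ to~$H_{x+2}$ in a window with frame $\{0\}\cup[x-K/4,x+K/4]$.
\item In the last~$H_x$, flip the chords $(0,x)$ and $(h,h+x)$.
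We call this flip a \emph{hinge}.
It makes the blocks of~$B'$ visible.
\item Go to~$B'$ in a window with frame $[-K,K]$.
\end{enumerate}
The distinguished gap is always the one that follows the interval.

We add a side branch for every interval $I\subseteq[2K,h-2K]$ that contains exactly $4K+1$ points of~$F$ and whose ends are odd points of~$F$.
It starts from~$H_x$, where $x$ is within $O(1)$ of the middle of~$I$.
At each end of~$I$ in turn, replace $O(1)$ consecutive blocks by two blocks with the same total sign sum, so that this end becomes a boundary of blocks.
Each of these two steps is a window with frame $\{0\}\cup J$, where $J$ is an interval of at most $3K$ points that contains $[x-K/4,x+K/4]$.
The branch ends with a window with frame $\{0\}\cup I$ and $M=M'$.

We perform one sweep for each deleted point, starting at the base and then alternating between the two ports.
We attach the windows of each child at one occurrence of its port.
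Altogether, the windows and hinges of all polygons form the edges of a tree.
Traversing this tree gives a cyclic order of all legs, in which each hinge occurs twice, each time between two legs.

For every leg we choose a \emph{register} of $\lceil\log^2n\rceil+2$ cells among the $\Omega(K)$ cells in the distinguished gap of its window.
Consecutive legs belong to the same polygon or to a parent and its child, so we can greedily make their registers disjoint.
The \emph{overhead} of a polygon is the sum of the rectangles of all cells in its registers, with multiplicity, plus three times the rectangle of each of its hinges.
It is a rectangular vector with entries $O(K)$.

\subsection{The counts of the windows}

\begin{lemma}
\label{lem:targets}
The legs can be chosen so that, after mapping to the root, their counts and all overheads sum to the constant vector~$r$.
\end{lemma}

\begin{proof}
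Let $\rho:=\lfloor r/(K\log^2n)\rfloor$.
Working down the tree, we give each polygon a target $r-\Delta$ for the total contribution of itself and its descendants.
The function~$\Delta$ on rectangles will vanish for widths above~$2K$ and satisfy $0\leq\Delta=O(iK\rho)$ at depth~$i$, so that $\Delta\leq r/10$.
It will also be \emph{monotone}, meaning that $\Delta(R)\geq\Delta(R')$ whenever the pair~$R$ lies in the shorter arc of~$R'$.
At the root we take $\Delta=0$.

Consider a non-terminal polygon, and let $\nu(R)=O(K)$ be the number of its windows whose frame contains~$R$.
Every short arc is far from one of the two deleted intervals, so it is served by the side branches of some sweep.
If $R$ contains a deleted point, then $\nu(R)=\Theta(K)$, by (S2) or by the side branches.
For $R\subseteq F$ of width~$j$, measured in~$F$, we have
\begin{equation}
\label{eq:nu}
\nu(R)=0\ \text{ if }j>4K,\qquad\nu(R)\geq(4K+1-j)/2\ \text{ if }j<4K.
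\end{equation}
On these rectangles $\nu$ is monotone.
Its values on twins differ by~$O(1)$, because each point is an end of $O(1)$ of the intervals.

Let $R,R'$ be twins, with $R$ the inner one.
On the corresponding rectangle of a child, let the child's function~$\Delta$ have the value $\Delta(R)+\rho\nu(R)$.
This has all the required properties.
The windows of the present polygon and its overhead must then supply $\rho\nu+E$, where
\[ E(R)=0,\qquad E(R')=\big(\Delta(R)-\Delta(R')\big)+\rho\big(\nu(R)-\nu(R')\big), \]
and $E=r-\Delta-\rho\nu$ on rectangles with a deleted point.
We have $E\geq0$.
By~\eqref{eq:nu}, $E$ vanishes wherever $\nu$ does, since twins have widths $4j+1$ and $4j+3$.

Assign to each window the value~$\rho$ on all its rectangles, and share $E(R)$ as evenly as possible among the $\nu(R)$ windows that contain~$R$.
We estimate the shares received by one window, up to rounding.
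\begin{itemize}[leftmargin=6mm]
\item The $O(K)$ rectangles with a deleted point receive $O(r/K)$ each.
\item The differences of~$\Delta$ occur only where $\nu=\Omega(K)$, so they also give $O(r/K)$ per rectangle.
By monotonicity, they sum to at most~$r$ along each of the $O(K)$ chains $\{a-i,b+i\}$, $i\geq0$, of pairs in~$F$ that meet the window.
So they give $O(r)$ in total.
\item The differences of~$\nu$ give $O(\rho/(4K+1-j))$ to each of the $O(4K+1-j)$ rectangles of width~$j$, hence $O(K\rho)$ in total.
\end{itemize}
Finally, subtract each entry of the overhead from one window that contains its rectangle.
Put $\rho':=\rho-K^2$.
Each window has size $\Theta(K)$, its values lie between $\rho'$ and $O(\rho'\log^2n)$, and their total excess over~$\rho'$ is $O(\rho'K\log^2n)$.
By the choice of~$K$ and the bounds on~$r$, Theorem~\ref{thm:counts}(b) applies with~$\rho'$ and provides the legs.

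In a terminal polygon, share the target minus the overhead as evenly as possible among the windows that contain each rectangle.
The three windows have size $k=\Theta(K^3)$.
Outside a set of $O(Kk)$ rectangles, all values are $\lfloor r/3\rfloor$ or $\lceil r/3\rceil$.
All values lie between $r/4$ and~$r$, and they are below $\lfloor r/3\rfloor$ only on rectangles of width at most~$2K$, which are narrow in the window.
So Theorem~\ref{thm:counts}(b) applies with $\lfloor r/3\rfloor$ in place of~$\rho$.
\end{proof}

\subsection{Removing repeated vertices}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The legs from Lemma~\ref{lem:targets} and the hinges form a closed walk in~$\cH_n$ with $n^{O(1)}$ legs and vertices.
The cells in the register of a leg~$P$ are visible at both ends of~$P$, and are not touched by~$P$.
We call their states during~$P$ zero.
Denote two of these cells by $\lambda_P$ and~$\lambda_P'$.
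For the other cells choose a random state vector~$\sigma_P$, the \emph{signature} of~$P$.
Its first entry is~1, and all other entries of all signatures are independent and uniform.

We traverse each leg~$P$ with its register showing~$\sigma_P$, and with $\lambda_P,\lambda_P'$ in state~0.
Between $P$ and the next leg~$P'$ we insert the following \emph{transition}.
\begin{enumerate}[label=(T\arabic*)]
\item Toggle~$\lambda_P'$.
\item Toggle~$\lambda_{P'}$, and then the cells that have value~1 in~$\sigma_{P'}$.
\item Toggle the cells that have value~0 in~$\sigma_P$.
Then toggle all cells of~$\sigma_P$, beginning with the first, and then toggle~$\lambda_P'$.
\item Toggle~$\lambda_{P'}$.
\end{enumerate}
If a hinge lies between $P$ and~$P'$, then we cross it forward after~(T1), backward after~(T2), and forward after~(T3), so that every cell is visible when it is toggled.

Each cell of each register is toggled exactly twice, whatever the signatures are.
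Each hinge is crossed three times in each direction.
So the transitions have exactly the overheads as their count, and by Lemma~\ref{lem:targets} the new closed walk creates each chord exactly $r$ times.

It remains to show that this walk is a cycle for some choice of signatures.
A transition is a path, because the state vector of its two registers never repeats.
Cut each transition into two halves after~(T2), and call the halves and the legs \emph{pieces}.
The signature~$\sigma_P$ is shown by every vertex of~$P$ and of the two adjacent halves.
These three pieces meet only in their common ends.
Indeed, apart from these ends, $\lambda_P$ is out of state~0 only in the preceding half, and $\lambda_P'$ only in the following half.

Now take two pieces that neither belong to such a triple nor form one transition.
Then one of them shows a signature on which the other does not depend.
Conditioning on the other piece, we see that they meet with probability at most $n^{O(1)}2^{-\log^2n}$.
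A union bound over all pairs of pieces completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\leq n^{C_0}$ use Theorem~\ref{thm:small}.
For larger~$r$ use Theorem~\ref{thm:counts}(a), with $\rho=r$ and the constant vector~$r$.
\end{proof}

\section{The upper bound}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n$ is large and even.
An $r$-rainbow cycle lies in~$\cH_n$~\cite{FKMS}, so all its matchings have the same charge.
There are $(1+o(1))n^2/20$ chords of span less than $n/20$, and each takes part in $2r$ flips.
Hence at least $rn^2/3$ flips of the cycle have four sides of span at least $n/20$.

Such a flip is determined by its quadrilateral and by the four matchings behind its sides.
These have $\Omega(n)$ chords each and $n-2$ chords in total.
Once three of them are chosen, the charge determines the sign sum of the fourth.
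By $C_b=O(4^b/b^{3/2})$ and~\eqref{eq:nar}, the number of such flips is
\[ O\big(n^4\cdot4^n\cdot n^{-9/2}\cdot n^{-2}\big)=O(4^n/n^{5/2}). \]
As no flip is repeated along a cycle, we obtain $r=O(4^n/n^{9/2})$.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=4mm]
\item Is there a constant~$r$ such that $\cG_n$ has an $r$-rainbow cycle for all large even~$n$?
Our recursion cannot show this, because each of its levels uses the chords of span~1.
\item The conjecture from~\cite{FKMS} on 1-rainbow cycles remains open.
A proof would have to use that the cycle is connected.
Indeed, the matchings $u_p=\{\{a,2p+1-a\}:a\in\ZZ_n\}$, $0\leq p<n/2$, partition the rectangles.
So if $4\mid n$, then the full turns of the pairs $(u_{2i},u_{2i+1})$ are $n/4$ disjoint cycles that together create every chord exactly once.
\item Is the largest feasible~$r$ within a polynomial factor of~$4^n$, and is Theorem~\ref{thm:upper} tight?
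\end{itemize}

\end{document}
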